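\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Sa}{\mathcal{S}}

\begin{document}

\title{Epidemic extinction in the simplicial SIS model on hypergraphs of large overlapping groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a well-mixed population of size $N$, the simplicial susceptible-infected-susceptible model has a mean extinction time $T\approx e^{N\Sa}$, and the action $\Sa$ is singular at the transcritical point $\beta_c$. We study the model on connected hypergraphs of arbitrary geometry, in which individuals divide their time among groups of effective size much larger than $(\ln N)^2$. We prove that $N^{-1}\ln T$ is asymptotically confined to an explicit interval $[\Sa_*,\Sa]$, and that every value in the interval is attained. For infection rates $\beta\ge\beta_c$ the interval is a single point, so the extinction exponent is the same on all these hypergraphs. Throughout the bistable region the interval has positive width. There the exponent equals $\Sa$ under a spectral gap condition, and equals $\Sa_*+(\Sa-\Sa_*)/M$ for $M$ weakly linked communities. In the latter case the jump of the second derivative at $\beta_c$ is divided by $M$, and a first-order dynamical transition appears at a Maxwell point. The proofs apply directly to the individual-level Markov process, which is in general not reversible.
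\end{abstract}
\maketitle

\section{Introduction}

An infection that has become endemic in a finite population eventually disappears, because a rare run of recoveries can remove the last infective. The waiting time for this event is exponential in the population size $N$. The coefficient of $N$, called the action, is the basic measure of the stability of the endemic state.

For one well-mixed population, the Wentzel-Kramers-Brillouin (WKB) method gives both the action and the prefactor \cite{AM10,AM17}. Structured populations are harder, since the associated Hamiltonian system has many degrees of freedom. For pairwise epidemics on networks, actions have been computed numerically or in limiting cases \cite{HS16,HA19}. Closed formulas are available under an asymptotic form of detailed balance, or by duality with a model that has this property \cite{Clancy18,Clancy24}. Meerson and Sasorov \cite{MS11} studied a one-dimensional habitat with fast migration, and found a uniform extinction path without an Allee effect and a critical nucleus with a strong one. Vilk and Assaf \cite{VA20} analyzed coupled bistable patches. On the rigorous side, lower bounds for the pairwise contact process are known on general connected graphs \cite{MMVY,SV}, but they do not identify the exponent.

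Group interactions add a further difficulty. In the simplicial susceptible-infected-susceptible (SIS) model \cite{Iacopini}, two infectives can act jointly on a susceptible. This produces bistability and destroys the self-duality of the pairwise model. The mean-field limit on complete structures \cite{Kiss} and spectral conditions for fast extinction on hypergraphs \cite{HdK} have been established. The work closest to ours is that of Guo, Shen and Chen \cite{GSC}. They computed the WKB action $\Sa$ of the well-mixed model and found that its second derivative with respect to the infection rate $\beta$ jumps at the transcritical point $\beta_c$. They left extinction on simplicial complexes and hypergraphs as an open problem.

Here we treat this problem for connected hypergraphs whose groups are large and overlap in an arbitrary way. For $\beta\ge\beta_c$ we prove that the extinction exponent is exactly $\Sa$, with no assumption of expansion, symmetry or small diameter. In the bistable region we determine the exact set of possible exponents, which is a nondegenerate interval. Thus $\beta_c$ is the point at which the exponent becomes independent of the geometry. We also find the exact exponent for two families of hypergraphs at every $\beta$. The result of Ref.~\cite{GSC} is the case of a single group.

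The main step is a lower bound on the lifetime. The inequality between arithmetic and geometric means bounds the infection rates from below by those of a reversible dynamics. That dynamics needs spontaneous infections, which the true process does not have. We control them by a Harnack-type inequality for the mean extinction time. Testing the dynamics against a trial measure follows the spirit of Holley and Liggett \cite{HL}. Other borrowed ideas are credited where they are used.

Section~\ref{sec:model} defines the model and recalls its mean-field theory. Section~\ref{sec:master} develops the reversible comparison. Section~\ref{sec:path} constructs an extinction path and proves the general bounds. Section~\ref{sec:bistable} treats the bistable region, and Sec.~\ref{sec:concl} concludes.

\section{Model on a hypergraph and mean-field theory}\label{sec:model}

Consider $N\ge2$ individuals and a finite family of groups, or hyperedges. Individual $i$ spends a fraction $w_{ai}\ge0$ of its time in group $a$, with $\sum_a w_{ai}=1$, as in residence-time epidemic models \cite{Bichara}. The mean attendance of group $a$ is $m_a=\sum_i w_{ai}>0$, so that $\sum_a m_a=N$. The state $\eta$ is the set of infected individuals, with indicators $\eta_i$. The prevalence in group $a$ is
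\begin{equation}
y_a(\eta)=\frac1{m_a}\sum_i w_{ai}\eta_i ,\qquad \sum_a m_ay_a(\eta)=|\eta| .
\end{equation}
Each group is a simplex, in the sense that all its pairs and triples can transmit. Infectives recover at rate $1$, and a susceptible $i$ is infected at rate
\begin{equation}\label{eq:rate}
\lambda_i(\eta)=\sum_a w_{ai}\,g\big(y_a(\eta)\big),\qquad g(y)=\beta y\,[1+(1+\delta)y],
\end{equation}
where $\beta,\delta>0$. Throughout, $C$ denotes positive constants that depend only on $\beta$ and $\delta$.

Two individuals are neighbors if they share a group. We assume that the resulting graph is connected and write $d$ for its distance. Two numbers describe the hypergraph:
\begin{equation}
s=\min_{w_{ai}>0}\frac{m_a}{w_{ai}},\qquad \omega=\min_{w_{ai}>0}w_{ai}.
\end{equation}
The first is an effective group size. No individual contributes more than $1/s$ to any $y_a$, so every group has at least $s$ members and $1\le s\le N$. We call a sequence of connected hypergraphs with $N\to\infty$ \emph{admissible} if
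\begin{equation}\label{eq:adm}
s/(\ln N)^2\to\infty,\qquad \ln(1/\omega)=O(\ln N).
\end{equation}
For example, if everyone belongs to $k$ groups with weights $1/k$, then $s$ is the size of the smallest group and $\omega=1/k$. This covers chains and trees of groups, as well as the translates of a box on a torus of any dimension. Unequal degrees and unequal group sizes are also allowed.

Let $\tau$ be the extinction time, $T(\eta)$ its mean when the process starts from $\eta$, and $T$ its mean when everyone is initially infected. The rates (\ref{eq:rate}) increase with $\eta$. By the standard monotone coupling \cite{Liggett}, $T(\eta)$ is increasing in $\eta$, and raising the infection rates enlarges the infected set. Applying the Markov property at the times $t,2t,\dots$ then gives, for the fully infected start,
\begin{equation}\label{eq:restart}
T\le t/\mathbb P(\tau\le t).
\end{equation}
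Together with Markov's inequality, this shows that $N^{-1}\ln(\tau/T)\to0$ in probability. Our results for $N^{-1}\ln T$ therefore also describe typical lifetimes.

In Ref.~\cite{GSC} the three-body term counts only distinct pairs of infectives. That convention changes each $\lambda_i$ by a factor $1+O(1/s)$. By monotonicity, and because our exponents are continuous in $\beta$, it affects none of the limits below.

On every hypergraph, a uniform density $x$ obeys the rate equation $\dot x=b(x)-x$, with $b(x)=(1-x)g(x)$. Besides $x=0$, its fixed points are
\begin{equation}
x_{A,B}=\frac{\delta\pm\sqrt{(2+\delta)^2-4(1+\delta)/\beta}}{2(1+\delta)} ,
\end{equation}
which are real for $\beta\ge\beta_b=4(1+\delta)/(2+\delta)^2$. For $\beta_b<\beta<\beta_c=1$ the unstable point $x_B$ separates the stable points $0$ and $x_A$. For $\beta\ge\beta_c$ only $x_A$ is stable. Define
\begin{equation}
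\phi(x)=x\ln x+(1-x)\ln(1-x),\qquad G(x)=\int_0^x\ln g(y)\,dy,\qquad f=\phi-G .
\end{equation}
Then $f(0)=0$ and $f'(x)=-\ln[b(x)/x]$. The well-mixed action \cite{GSC} is
\begin{equation}\label{eq:S}
\Sa=\int_0^1\max\{0,-f'(x)\}\,dx=
\begin{cases}0,&\beta\le\beta_b,\\ f(x_B)-f(x_A),&\beta_b<\beta<\beta_c,\\ -f(x_A),&\beta\ge\beta_c.\end{cases}
\end{equation}
We also need
\begin{equation}\label{eq:Sstar}
\Sa_*=-\min_{[0,1]}f=\begin{cases}0,&\beta\le\beta_*,\\ -f(x_A),&\beta\ge\beta_* ,\end{cases}
\end{equation}
where the Maxwell point $\beta_*$ is defined by $f(x_A)=0$. It is unique and lies in $(\beta_b,\beta_c)$, because $df(x_A)/d\beta=-x_A/\beta$, while $f(x_A)$ is positive at $\beta_b$ and negative at $\beta_c$. The two actions coincide outside the bistable region. Inside it,
\begin{equation}\label{eq:width}
\Sa-\Sa_*=f(x_B)-\max\{0,f(x_A)\}>0 .
\end{equation}

\section{Backward master equation and reversible comparison}\label{sec:master}

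Write $\eta+i$ and $\eta-i$ for the states with $i$ added and removed. For $i\notin\eta$, put
\begin{equation}
D_i(\eta)=T(\eta+i)-T(\eta)\ge0,\qquad U(\eta)=\sum_{i\notin\eta}\lambda_i(\eta)D_i(\eta).
\end{equation}
For $\eta\ne\emptyset$, the backward master equation for the mean extinction time reads
\begin{equation}\label{eq:back}
U(\eta)+1=\sum_{k\in\eta}\,[T(\eta)-T(\eta-k)] .
\end{equation}
Only neighbors of infectives contribute to $U$. Nevertheless, $U$ controls the effect of infecting any individual. Set $\rho=\min\{1,\beta\}\,\omega^2/N$ and $K=3N/\rho$.

\begin{lemma}\label{lem:harnack}
If $\eta\neq\emptyset$ and $i\notin\eta$, then $D_i(\eta)\le K^{d(i,\eta)}\,U(\eta)$.
\end{lemma}

\begin{proof}
A susceptible with an infected neighbor has infection rate at least $\rho$, since $g(y)\ge\beta y$ and $m_a\le N$. Hence $D_i\le U/\rho$ when $d(i,\eta)=1$.

Next take any $j\notin\eta$. For $k\in\eta$, monotonicity gives
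\[
T(\eta+j)-T(\eta+j-k)\le D_j(\eta)+T(\eta)-T(\eta-k).
\]
We sum over $k$, add $D_j(\eta)$, and use Eq.~(\ref{eq:back}) at both $\eta+j$ and $\eta$. The result is
\begin{equation}\label{eq:Ustep}
U(\eta+j)\le N D_j(\eta)+U(\eta).
\end{equation}
If $d(i,\eta)=r\ge2$, choose a neighbor $j$ of $i$ with $d(j,\eta)=r-1$. Then
\[
D_i(\eta)\le D_j(\eta)+D_i(\eta+j)\le D_j(\eta)+\frac{U(\eta+j)}{\rho}
\le\Big(1+\frac N\rho\Big)D_j(\eta)+\frac{U(\eta)}\rho .
\]
Since $1+(N+1)/\rho\le K$, induction on $r$ completes the proof.
\end{proof}

The factor $K^{d}$ must be compensated by a penalty on scattered configurations. For $\eta\ne\emptyset$, define
\begin{equation}
\Psi(\eta)=\max\sum_{l=2}^{|\eta|}\Big(d\big(i_l,\{i_1,\dots,i_{l-1}\}\big)-2\Big)_+ ,
\end{equation}
where the maximum is over all orderings $i_1,i_2,\dots$ of $\eta$ and $(z)_+=\max\{z,0\}$. This is a truncated cost of the greedy online Steiner tree. The following estimate adapts the packing argument known for that problem \cite{IW}.

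\begin{lemma}\label{lem:psi}
For $\eta\ne\emptyset$ and $i\notin\eta$, we have $\Psi(\eta+i)\ge\Psi(\eta)+(d(i,\eta)-2)_+$. Moreover, $0\le\Psi\le12N\ln N/s$.
\end{lemma}

\begin{proof}
For the first claim, append $i$ to a maximizing ordering of $\eta$.

For the second, fix an ordering. Let $N_r$ count the $i_l$, $l\ge2$, at distance at least $r$ from all their predecessors. The sum in $\Psi$ equals $\sum_{r=3}^{N}N_r$. The individuals counted by $N_r$ are at mutual distance at least $r$, so their balls of radius $R=\lfloor(r-1)/2\rfloor\ge r/4$ are disjoint. Each of them is the start of a shortest path of length at least $r$. The points of this path at distances $0,3,6,\ldots\le R-1$ have disjoint closed neighborhoods inside the ball, and each neighborhood has at least $s$ members. Each ball therefore contains at least $Rs/3\ge rs/12$ individuals. Hence $N_r\le12N/(rs)$, and we sum over $r$.
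\end{proof}

We can now bound $T$ by a ratio of equilibrium partition functions. Let
\begin{equation}
E(\eta)=\sum_a m_aG\big(y_a(\eta)\big),\qquad Z_n=\sum_{|\eta|=n}e^{E(\eta)},\qquad \Delta=\frac{\ln N\,\ln(N/\omega)}{s}.
\end{equation}
Note that $\Delta\to0$ along admissible sequences.

\begin{lemma}\label{lem:compare}
For $1\le n\le n'\le N$,
\begin{equation}\label{eq:compare}
\ln T\ge\ln Z_{n'}-\ln Z_n-CN\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ by zero to negative arguments, and put
\[
h=\frac1{NsK^2},\qquad \tilde g(y)=\max\{h,\,g(y-2/s)\},\qquad \tilde G(y)=\int_0^y\ln\tilde g .
\]
On nonempty states define the weight
\begin{equation}
\mu(\eta)=K^{-\Psi(\eta)}\exp\Big[\sum_a m_a\tilde G\big(y_a(\eta)\big)\Big].
\end{equation}
Infecting $i$ raises $y_a$ by $w_{ai}/m_a\le1/s$. Since $\tilde g$ is nondecreasing, the exponential factor in $\mu$ is multiplied by at most
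\begin{equation}\label{eq:amgm}
\prod_a\tilde g(y_a+1/s)^{w_{ai}}\le\sum_a w_{ai}\max\{h,\,g(y_a-1/s)\}\le h+(1-1/s)\lambda_i(\eta).
\end{equation}
The first step is the inequality between the geometric and arithmetic means. The second uses $y-1/s\le(1-1/s)y$, the convexity of $g$, and $g(0)=0$. By Lemma~\ref{lem:psi},
\[
\frac{\mu(\eta+i)}{\mu(\eta)}\le(1-1/s)\lambda_i(\eta)+hK^{2-d(i,\eta)} .
\]
We multiply by $D_i(\eta)$, sum over $i\notin\eta$, and apply Lemma~\ref{lem:harnack}:
\begin{equation}\label{eq:key}
\sum_{i\notin\eta}\mu(\eta+i)D_i(\eta)\le\mu(\eta)\,\big[1-1/s+NhK^2\big]\,U(\eta)=\mu(\eta)U(\eta).
\end{equation}

Let $\mu_n=\sum_{|\eta|=n}\mu(\eta)$ and
\[
J_n=\sum_{|\eta|=n}\mu(\eta)\sum_{k\in\eta}[T(\eta)-T(\eta-k)],\qquad J_{N+1}=0 .
\]
Sum Eq.~(\ref{eq:key}) over $|\eta|=n$. The left side becomes $J_{n+1}$. By Eq.~(\ref{eq:back}), the right side becomes $J_n-\mu_n$. Thus $J_n\ge\mu_n+\dots+\mu_N\ge\mu_{n'}$. On the other hand $J_n\le nT\mu_n$, so
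\begin{equation}\label{eq:ratio}
T\ge\frac{\mu_{n'}}{n\,\mu_n}.
\end{equation}

It remains to compare $\mu$ with $e^E$. From $\tilde g\le\max\{h,g\}$ and $g(y)\ge\beta y$ we obtain $\tilde G-G\le h/\beta$. From $\tilde g\ge h$ and $\tilde g(y)\ge g(y-2/s)$ we obtain $G-\tilde G\le(2/s)[\ln(1/h)+(\ln g(1))_+]$. Both $\ln K$ and $\ln(1/h)$ are at most $C\ln(N/\omega)$. With the bound on $\Psi$, this gives $|\ln\mu(\eta)-E(\eta)|\le CN\Delta$. Since also $\ln n\le CN\Delta$, Eq.~(\ref{eq:ratio}) implies Eq.~(\ref{eq:compare}).
\end{proof}

One of the two partition functions can be bounded without any information on the geometry. The function $G$ is convex, so Jensen's inequality gives $E(\eta)\ge NG(|\eta|/N)$. Using $\binom Nn\ge e^{-N\phi(n/N)}/(N+1)$, we find
\begin{equation}\label{eq:Zlower}
\ln Z_{n'}\ge-Nf(n'/N)-\ln(N+1).
\end{equation}

\section{Optimal path to extinction}\label{sec:path}

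Equation~(\ref{eq:compare}) limits the probability of every route to extinction. A spatially uniform route gives a bound in the opposite direction.

\begin{theorem}\label{thm:main}
On every connected hypergraph,
\begin{equation}\label{eq:main}
\Sa_*-C\,\frac{\ln N\,\ln(N/\omega)}{s}\ \le\ \frac{\ln T}{N}\ \le\ \Sa+Cs^{-1/8}.
\end{equation}
In particular, for $\beta\ge\beta_c$ and every admissible sequence, $N^{-1}\ln T\to\Sa=-f(x_A)$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} If $\Sa_*=0$, it suffices to note that $T\ge1$. Otherwise, apply Lemma~\ref{lem:compare} with $n=1$ and $n'=\lceil Nx_A\rceil$. Since $G(y)\le y\,(\ln g(1))_+$, we have $Z_1\le CN$. Equation~(\ref{eq:Zlower}) then gives the claim.

\emph{Removal of the last infectives.} The total infection rate is at most $\sum_a m_ag(y_a)\le g(1)|\eta|$. Starting with $n$ infectives, the probability that all of them recover within unit time, with no new infection, is therefore at least
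\begin{equation}\label{eq:last}
\big[(1-e^{-1})e^{-g(1)}\big]^n= e^{-Cn}.
\end{equation}
With Eq.~(\ref{eq:restart}) this gives $T\le e^{CN}$. We may thus assume that $\gamma=s^{-1/8}\le1/2$.

\emph{The uniform path.} Let $x(t)$ solve
\[
\dot x=-|b(x)-x|-\gamma^2,\qquad x(0)=1,
\]
until the time $t_1\le\gamma^{-2}$ at which $x=\gamma$. Let $\mathbb Q$ be the law of the process in which individuals evolve independently, with infection and recovery rates
\[
u(t)=\min\Big\{g(x),\frac{x}{1-x}\Big\},\qquad v(t)=\frac{\max\{b(x),x\}+\gamma^2}{x}.
\]
Since $(1-x)u-xv=\dot x$, under $\mathbb Q$ the $\eta_i(t)$ are independent Bernoulli variables with mean $x(t)$.

Let $\mathbb P'$ be the law of the epidemic with rates $\lambda_i'=\max\{\lambda_i,g(\gamma)\}$, which dominates the true one. The relative entropy of $\mathbb Q$ with respect to $\mathbb P'$ on $[0,t_1]$ is given by the standard formula for jump processes \cite{KL},
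\begin{equation}
I=\sum_i\int_0^{t_1}\mathbb E_{\mathbb Q}\big[(1-\eta_i)\,\ell(u,\lambda_i')+\eta_i\,\ell(v,1)\big]dt,\qquad \ell(p,q)=p\ln\frac pq-p+q .
\end{equation}
Under $\mathbb Q$, each $y_a$ has mean $x$ and variance at most $1/(4s)$. Hence $\mathbb E_{\mathbb Q}|\lambda_i'-g(x)|\le Cs^{-1/2}$. Also $|\partial_q\ell(u,q)|\le C/\gamma$ for $q\ge g(\gamma)$. Replacing $\lambda_i'$ by $g(x)$ therefore changes $I$ by at most $CN\gamma^{-3}s^{-1/2}=CN\gamma$.

After this replacement, the integrand for one individual is
\[
\ell(\min\{b,x\},b)+\ell(\max\{b,x\}+\gamma^2,x).
\]
If $b\le x$, this equals $\ell(x+\gamma^2,x)$. If $b>x$, it equals $(b-x+\gamma^2)\ln(b/x)+\ell(b+\gamma^2,b)$. Because $\ell(q+z,q)\le z^2/(2q)$ for $z\ge0$, in both cases it is at most $|\dot x|\,(-f'(x))_++\gamma^3/2$. Integrating and using Eq.~(\ref{eq:S}), we obtain
\begin{equation}
I\le N(\Sa+C\gamma).
\end{equation}

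Let $\mathcal A$ be the event $|\eta(t_1)|\le2\gamma N$. Chebyshev's inequality gives $\mathbb Q(\mathcal A)\ge1-1/(\gamma N)\ge1-\gamma$. By domination and the entropy inequality \cite{KL},
\[
\ln\mathbb P(\mathcal A)\ge\ln\mathbb P'(\mathcal A)\ge-\frac{I+\ln2}{\mathbb Q(\mathcal A)}\ge-N(\Sa+C\gamma).
\]
With Eq.~(\ref{eq:last}), we get $\mathbb P(\tau\le t_1+1)\ge e^{-N(\Sa+C\gamma)}$. The upper bound now follows from Eq.~(\ref{eq:restart}).
\end{proof}

Thus, for $\beta\ge\beta_c$, no inhomogeneous route improves on the uniform one at leading order. A long chain of groups, each sharing a single member with the next, has the same exponent as a fully mixed population.

The proof applies to interactions of any order. It holds without change for every polynomial $g$ with nonnegative coefficients, $g(0)=0$ and $g'(0)=\beta>0$. One defines $\Sa$ and $\Sa_*$ by the first expressions in Eqs.~(\ref{eq:S}) and (\ref{eq:Sstar}), takes $x_A$ to be a minimizer of $f$, and lets $C$ depend on $g$.

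In contrast, the assumption that the triples come from groups cannot simply be dropped. Split the population into three equal classes with prevalences $z_1,z_2,z_3$. Let a susceptible in class 1 be infected at rate $\beta(z_2+z_3)/2+\beta(1+\delta)z_2z_3$, and cyclically. The uniform rate equation is unchanged. For $\delta\ge1$, with probability at least $(2\delta)^{-2N/3}e^{-3\beta N}$, classes 1 and 2 recover completely within time $1/\delta$ and no infection occurs. No triple can then transmit, and extinction follows within unit time with probability at least $e^{-(\beta+1)N}$. So $N^{-1}\ln T\le\frac23\ln\delta+O(1)$ as $\delta\to\infty$ at fixed $\beta$. This is less than $\Sa\ge-f(1)\ge\ln(\beta\delta)-2$ when $\delta$ is large.

\section{Extinction in the bistable region}\label{sec:bistable}

For $\beta_b<\beta<\beta_c$ the two sides of Eq.~(\ref{eq:main}) differ. To locate the exponent between them we need an upper bound on $Z_n$. For a profile $\mathbf x\in[0,1]^N$, let $y_a(\mathbf x)=\sum_iw_{ai}x_i/m_a$ and
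\begin{equation}
\mathcal F(\mathbf x)=\frac1N\sum_i\phi(x_i)-\frac1N\sum_a m_aG\big(y_a(\mathbf x)\big).
\end{equation}
The next lemma is a mean-field estimate of a familiar type. Its proof uses the device of conditioning on a few spins, known as correlation rounding \cite{JKR}.

\begin{lemma}\label{lem:mf}
For every $n$, $\ \ln Z_n\le-N\min\{\mathcal F(\mathbf x):\sum_ix_i=n\}+CNs^{-1/5}$.
\end{lemma}

\begin{proof}
Draw $\eta$ from the law $e^{E}/Z_n$ on $\{|\eta|=n\}$. Then $\ln Z_n=H(\eta)+\langle E(\eta)\rangle$, where $H$ is the Shannon entropy. Independently, place each individual in a set $\Lambda$ with probability $p=s^{-1/5}$. Let $x_i$ be the conditional mean of $\eta_i$ given $\Lambda$ and $\eta\cap\Lambda$. Then $\sum_ix_i=n$. The chain rule and the subadditivity of entropy give
\[
H(\eta)\le pN\ln2-\Big\langle\sum_i\phi(x_i)\Big\rangle .
\]
The estimator $\sum_{i\in\Lambda}w_{ai}\eta_i/(pm_a)$ of $y_a(\eta)$ has mean square error at most $1/(ps)$. The conditional mean $y_a(\mathbf x)$ does at least as well. Since $\ln g$ is square integrable on $[0,1]$, we have $|G(y)-G(y')|\le C|y-y'|^{1/2}$. Hence
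\[
\langle E(\eta)\rangle\le\Big\langle\sum_am_aG(y_a(\mathbf x))\Big\rangle+CN(ps)^{-1/4}.
\]
Adding the two estimates gives $\ln Z_n\le-N\langle\mathcal F(\mathbf x)\rangle+CNs^{-1/5}$.
\end{proof}

\subsection{Strongly overlapping groups}

The contact matrix $\Pi_{ij}=\sum_aw_{ai}w_{aj}/m_a$ is symmetric, stochastic and positive semidefinite. Let $\theta$ be its second largest eigenvalue. A single group has $\theta=0$.

\begin{theorem}\label{thm:gap}
Along every admissible sequence with $\theta\le1/(1+\delta)$, we have $N^{-1}\ln T\to\Sa$ for all $\beta>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, only the lower bound for $\beta_b<\beta<\beta_c$ is needed. Put $c=1/(1+\delta)$. Up to an affine function, $G(y)=y\ln y+(y+c)\ln(y+c)$. Let $\bar x$ and $V$ be the mean and variance of the entries of $\mathbf x$, and write $y_a=y_a(\mathbf x)$. The weighted mean $\sum_am_ay_a/N$ is also $\bar x$. We have
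\begin{align*}
\sum_am_a\,y_a\ln y_a&\le\sum_ix_i\ln x_i,\\
\frac1N\sum_i(1-x_i)\ln(1-x_i)&\ge(1-\bar x)\ln(1-\bar x)+\frac V2,\\
\frac1N\sum_am_a(y_a+c)\ln(y_a+c)&\le(\bar x+c)\ln(\bar x+c)+\frac{\theta V}{2c}.
\end{align*}
The first line is Jensen's inequality within each group. The other two follow from Taylor's formula, since the second derivatives are at least $1$ and at most $1/c$, respectively. The last line also uses
\[
\sum_am_a(y_a-\bar x)^2=\sum_{i,j}\Pi_{ij}(x_i-\bar x)(x_j-\bar x)\le\theta NV .
\]
Combining the three lines,
\begin{equation}
\mathcal F(\mathbf x)\ge f(\bar x)+\tfrac12\,[1-(1+\delta)\theta]\,V\ge f(\bar x).
\end{equation}
Now take $n=\lceil Nx_B\rceil$ and $n'=\lceil Nx_A\rceil$. Lemmas~\ref{lem:compare} and \ref{lem:mf} and Eq.~(\ref{eq:Zlower}) give $N^{-1}\ln T\ge f(x_B)-f(x_A)-o(1)$.
\end{proof}

The condition does not require $\theta\to0$. A fixed spectral gap $1-\theta\ge\delta/(1+\delta)$ is enough to preserve the whole well-mixed action.

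\subsection{Weakly linked communities}

Now divide the population into $M$ communities of size $L=N/M$. Each community is a group, in which its members spend a fraction $1-\alpha$ of their time. The remaining fraction $\alpha$ is distributed arbitrarily among other groups.

\begin{theorem}\label{thm:comm}
Along every admissible sequence of this form, with $M$ fixed and $\alpha\to0$,
\begin{equation}\label{eq:SM}
\frac{\ln T}{N}\to\Sa_M=\Sa_*+\frac{\Sa-\Sa_*}{M}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume $\beta_b<\beta<\beta_c$.

\emph{Lower bound for $\beta\le\beta_*$.} Here $\Sa_M=\Sa/M$. Suppress all infections except those transmitted inside the first community group. What remains there is a single group of size $L$ with infection parameter $(1-\alpha)\beta$. Theorem~\ref{thm:gap}, monotonicity in $\beta$ and the continuity of $\Sa$ give $\ln T\ge L\Sa-o(N)$.

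\emph{Lower bound for $\beta>\beta_*$.} Here $\Sa_M=f(x_B)/M-f(x_A)$. Let $\bar x_k$ be the mean of $\mathbf x$ over community $k$. Since $\phi$ is convex and $G$ is bounded,
\[
\mathcal F(\mathbf x)\ge\frac1M\sum_{k=1}^Mf(\bar x_k)-C\alpha .
\]
Take $n=\lfloor Lx_B\rfloor$, so that $\sum_k\bar x_k=n/L\le x_B$ whenever $\sum_ix_i=n$. The function $b(x)/x$ increases on $[0,x_B]$, so $f$ is concave there. As $f(0)=0$, it follows that $\sum_kf(\bar x_k)\ge f(n/L)$. Lemmas~\ref{lem:compare} and \ref{lem:mf} and Eq.~(\ref{eq:Zlower}), with $n'=\lceil Nx_A\rceil$, give the claim.

\emph{Upper bound.} Fix $\varepsilon\in(0,1)$. For large $N$ we have $\alpha g(1)\le\varepsilon$. The numbers of infectives in the communities are then dominated by $M$ independent birth-death chains on $\{0,\dots,L\}$, with birth rate $(L-j)[g(j/L)+\varepsilon]$ and death rate $j$. Their stationary law is $\pi(j)\propto\binom Lj\prod_{l<j}[g(l/L)+\varepsilon]$. By Stirling's formula, uniformly in $j$,
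\begin{equation}\label{eq:pi}
\pi(j)=\exp\{-L[f(j/L)+\Sa_*+o(1)]\}.
\end{equation}
In the rest of this proof, $o(1)$ refers to the limit $N\to\infty$ followed by $\varepsilon\to0$.

We bound the relaxation time $t_{\rm rel}$ of one chain by the path method \cite{DS}. For any function $\psi$, the Cauchy-Schwarz inequality gives
\[
{\rm Var}_\pi\psi\le L\sum_{j=1}^L\pi([0,j-1])\,\pi([j,L])\,[\psi(j)-\psi(j-1)]^2 .
\]
The Dirichlet form is $\sum_jj\,\pi(j)[\psi(j)-\psi(j-1)]^2$. Therefore $t_{\rm rel}\le L\max_{j\ge1}\pi([0,j-1])\pi([j,L])/\pi(j)$. Insert Eq.~(\ref{eq:pi}), and note that one of $\min_{[0,x]}f$ and $\min_{[x,1]}f$ equals $-\Sa_*$. This yields
\[
\frac{\ln t_{\rm rel}}L\le\max_x\Big[f(x)-\max\big\{\min_{[0,x]}f,\ \min_{[x,1]}f\big\}\Big]+o(1).
\]
The bracket vanishes unless $x<x_A$ and $f(x)>\max\{0,f(x_A)\}$. In that case it equals $f(x)-\max\{0,f(x_A)\}$, which is at most $\Sa-\Sa_*$ by Eq.~(\ref{eq:width}).

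The transition probabilities of a reversible chain satisfy $|p_t(j,0)/\pi(0)-1|\le e^{-t/t_{\rm rel}}/\min\pi$, and here $\min\pi\ge e^{-CL}$. At a time $t=CLt_{\rm rel}$, all $M$ chains are therefore at $0$ with probability at least $[\pi(0)/2]^M=e^{-N[\Sa_*+o(1)]}$. Equation~(\ref{eq:restart}) gives $\ln T\le L(\Sa-\Sa_*)+N\Sa_*+o(N)$.
\end{proof}

For $\beta>\beta_*$, the value $N\Sa_M=(M-1)L\Sa_*+L\Sa$ corresponds to emptying the communities one at a time. Only the last one contributes its full barrier, while the others contribute the difference between their two wells.

The two families show that the bounds of Theorem~\ref{thm:main} cannot be improved.

\begin{corollary}\label{cor:band}
For all $\beta,\delta>0$, the set of limits of $N^{-1}\ln T$ along admissible sequences is exactly $[\Sa_*,\Sa]$. It is a single point if and only if $\beta\le\beta_b$ or $\beta\ge\beta_c$.
\end{corollary}

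\begin{proof}
Theorem~\ref{thm:main} confines the limits to this interval, and a single group attains $\Sa$. Given $\sigma\in(\Sa_*,\Sa)$, choose $M$ with $\Sa_M<\sigma$. Let everyone spend the fraction $\alpha$ in one global group. Then $s=N/M$ and $\theta=1-\alpha$. The exponent tends to $\Sa_M$ for $\alpha=1/N$, by Theorem~\ref{thm:comm}, and to $\Sa$ for $\alpha=\delta/(1+\delta)$, by Theorem~\ref{thm:gap}. At fixed $N$, $T$ is continuous in $\alpha$. For large $N$, some intermediate $\alpha$ therefore gives $N^{-1}\ln T=\sigma$, and the resulting sequence is admissible. The endpoint $\Sa_*$ is obtained with $\alpha=1/N$ and $M\to\infty$ sufficiently slowly. The last statement follows from Eq.~(\ref{eq:width}).
\end{proof}

\subsection{Dynamical phase transitions}

Near $x=0$ and $\beta=1$ we have $f'(x)=(1-\beta)-\delta x$ up to second-order terms. As $\beta\uparrow\beta_c$, the width of the interval is therefore
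\begin{equation}
\Sa-\Sa_*=f(x_B)=\frac{(\beta_c-\beta)^2}{2\delta}+O\big((\beta_c-\beta)^3\big).
\end{equation}
The lower edge $\Sa_*$ is analytic at $\beta_c$. Thus the singularity found in Ref.~\cite{GSC} comes entirely from the part of the action that depends on the geometry. For $M$ communities, Eq.~(\ref{eq:SM}) gives
\begin{equation}
\frac{\partial^2\Sa_M}{\partial\beta^2}\bigg|_{\beta_c^-}-\frac{\partial^2\Sa_M}{\partial\beta^2}\bigg|_{\beta_c^+}=\frac1{M\delta},
\qquad
\frac{\partial\Sa_M}{\partial\beta}\bigg|_{\beta_*^+}-\frac{\partial\Sa_M}{\partial\beta}\bigg|_{\beta_*^-}=\Big(1-\frac1M\Big)\frac{x_A(\beta_*)}{\beta_*}.
\end{equation}
For $M=1$ we recover the well-mixed jump $1/\delta$. For every $M\ge2$ there is also a first-order transition at the Maxwell point, which has no well-mixed counterpart. As $M\to\infty$, the transition at $\beta_c$ disappears. The action then vanishes up to $\beta_*$ and grows linearly beyond it, instead of growing as $(\beta-\beta_b)^{3/2}$ from $\beta_b$.

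\section{Conclusions}\label{sec:concl}

We have determined all possible extinction exponents of the simplicial SIS model on admissible hypergraphs. For $\beta\ge\beta_c$, connectivity alone forces the well-mixed action. In the bistable region the exponent can take any value between the depth $\Sa_*$ of the endemic well and the barrier $\Sa$. A sufficient spectral gap gives the upper value, and many weakly linked communities approach the lower one. Rearranging large groups, while keeping them connected and keeping each individual's total contact time fixed, can therefore lower the extinction exponent exactly when the dynamics is bistable.

Several questions remain. Our bounds do not give the prefactor of $T$, and they do not identify the exponent for groups of bounded size. The spectral condition of Theorem~\ref{thm:gap} is sufficient, and we do not claim that it is necessary. It would also be interesting to find the exponent of a given lattice inside the bistable region, and to allow individuals to have different total contact rates.

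\begin{thebibliography}{99}
\bibitem{AM10} M. Assaf and B. Meerson, Phys. Rev. E \textbf{81}, 021116 (2010).
\bibitem{AM17} M. Assaf and B. Meerson, J. Phys. A \textbf{50}, 263001 (2017).
\bibitem{HS16} J. Hindes and I. B. Schwartz, Phys. Rev. Lett. \textbf{117}, 028302 (2016).
\bibitem{HA19} J. Hindes and M. Assaf, Phys. Rev. Lett. \textbf{123}, 068301 (2019).
\bibitem{Clancy18} D. Clancy, \emph{Persistence time of SIS infections in heterogeneous populations and networks}, arXiv:1707.03212.
\bibitem{Clancy24} D. Clancy, \emph{Quasistationarity and extinction for population processes}, arXiv:2412.07398.
\bibitem{MS11} B. Meerson and P. V. Sasorov, Phys. Rev. E \textbf{83}, 011129 (2011).
\bibitem{VA20} O. Vilk and M. Assaf, Phys. Rev. E \textbf{101}, 012135 (2020).
\bibitem{MMVY} T. Mountford, J.-C. Mourrat, D. Valesin, and Q. Yao, \emph{Exponential extinction time of the contact process on finite graphs}, arXiv:1203.2972.
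\bibitem{SV} B. Schapira and D. Valesin, \emph{Extinction time for the contact process on general graphs}, arXiv:1509.04133.
\bibitem{Iacopini} I. Iacopini, G. Petri, A. Barrat, and V. Latora, Nat. Commun. \textbf{10}, 2485 (2019).
\bibitem{Kiss} I. Z. Kiss, I. Iacopini, P. L. Simon, and N. Georgiou, \emph{Insights from exact social contagion dynamics on networks with higher-order structures}, arXiv:2309.12752.
\bibitem{HdK} D. J. Higham and H.-L. de Kergorlay, \emph{Epidemics on hypergraphs: spectral thresholds for extinction}, arXiv:2103.07319.
\bibitem{GSC} Y. Guo, C. Shen, and H. Chen, \emph{Epidemic extinction in a simplicial susceptible-infected-susceptible model}, arXiv:2305.19488.
\bibitem{HL} R. Holley and T. M. Liggett, Ann. Probab. \textbf{6}, 198 (1978).
\bibitem{Bichara} D. Bichara, Y. Kang, C. Castillo-Chavez, R. Horan, and C. Perrings, Bull. Math. Biol. \textbf{77}, 2004 (2015).
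\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985), Chap.~III.
\bibitem{IW} M. Imase and B. M. Waxman, SIAM J. Discrete Math. \textbf{4}, 369 (1991).
\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems} (Springer, Berlin, 1999), Appendix~1.
\bibitem{JKR} V. Jain, F. Koehler, and A. Risteski, \emph{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, in Proceedings of the 51st ACM Symposium on Theory of Computing (2019).
\bibitem{DS} P. Diaconis and D. Stroock, Ann. Appl. Probab. \textbf{1}, 36 (1991).
\end{thebibliography}

\end{document}
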